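\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pspace}{\textup{\textsc{PSpace}}}
\newcommand{\exptime}{\textup{\textsc{ExpTime}}}
\newcommand{\ntwoexp}{\textup{\textsc{N2ExpTime}}}
\newcommand{\contwoexp}{\textup{\textsc{coN2ExpTime}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mon}{\mathbb{M}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\bit}{\mathsf{bit}}
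\newcommand{\lt}[1]{\mathsf{#1}}
\newcommand{\edge}[1]{\xrightarrow{#1}}

\title{Boundedness of Regular Path Queries under Path Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path constraint states that every node of a rooted graph returned by one regular path query is also returned by another. Abiteboul and Vianu introduced these constraints in 1997 as a tool for query optimization. They left open whether one can decide if a query is \emph{bounded}, that is, equivalent under given constraints to a query without recursion. We show that boundedness is decidable and \contwoexp-complete. Every bounded query is equivalent to a set of words of at most doubly exponential length, and this bound is optimal. The high complexity is due to cycles through the root: if the empty word occurs in no constraint, boundedness is \exptime-complete. We also observe that implication of path constraints, previously placed between \pspace{} and \exptime, is \exptime-complete. Our main proofs adapt techniques developed for nested regular path queries in description logics.
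\end{abstract}

\section{Introduction}

Query languages for graph-structured data, from the early languages for semistructured data to SPARQL~1.1, are built around regular path queries (RPQs). These select the nodes that can be reached along a path whose label matches a regular expression. The Kleene star makes RPQs recursive, so there is no limit on the number of edges that must be followed to find an answer. Knowledge about the data can remove the need for recursion. If the home page of a site is known to link to exactly the pages of some chain, then a traversal of the chain can be replaced by a single step. \citet{AV99} formalized such knowledge as \emph{path constraints} $p_1\preceq p_2$, which say that every node reached from the root by the RPQ $p_1$ is also reached by the RPQ $p_2$. They studied two reasoning problems. \emph{Implication} asks whether a constraint follows from a set of constraints. \emph{Boundedness} asks whether a query is equivalent, under a set of constraints, to some query without recursion.

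In databases, implication is the better understood of the two. Abiteboul and Vianu proved it decidable, and \citet{ADR03} showed that it is in \exptime{} and \pspace-hard. It becomes undecidable if constraints may also be imposed at nodes other than the root \citep{BFW00,GT03}. For boundedness, Abiteboul and Vianu gave a decision procedure for constraints that are equalities between two words, and they stated the case of arbitrary path constraints as an open problem. Later work used prefix rewriting to handle constraints whose right-hand side is a single word \citep{DRTAC03,ACDRT07}. This restriction excludes disjunction, and to our knowledge the general problem has remained open. There is also a substantial literature on bounding the recursion depth of a \emph{given} query, both for fixpoint logics \citep{BOW14,BCCV15} and for conjunctive RPQs \citep{BFR19}. Those results do not apply as they stand. Under constraints, the non-recursive equivalent may have to use words that the query itself does not contain (Example~\ref{ex:toc}).

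In description logics (DLs), RPQs have been studied in the presence of ontologies, and expressive DLs have been used to capture path constraints \citep{COS16}. Our starting point is the work of \citet{BCOS14} on nested RPQs, from which we take two ideas. Their algorithm, extending that of \citet{BOS13}, replaces the excursions that leave an individual and return to it by \emph{jump transitions} between automaton states. Their lower bound lets the ontology generate far more candidate computations than are correct, and then filters the candidates with one small test for each tape cell.

In this paper, we carry these ideas over to path constraints and settle the problem of Abiteboul and Vianu: boundedness is decidable, and it is \contwoexp-complete. Table~\ref{tab:results} lists our results. The distance from implication is explained by the cycles through the root. All paths start at the root, so these cycles act as a memory that every path can read. For the upper bound, we summarize them by jumps twice, first for the automata in the input and then for an exponentially larger automaton that describes the words available for a rewriting. For the lower bound, we also use them twice: to select one of exponentially many cell tests, and to store a tiling of doubly exponential size. If the constraints do not involve the empty word, such cycles can be avoided, and boundedness drops to \exptime. Finally, we close the gap for implication by a short translation from the DL $\mathcal{FL}_0$.

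\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Constraints & Implication & Boundedness & Word length needed\\
\midrule
$\varepsilon$-free & \exptime-\textbf{c} & \textbf{ExpTime-c} & \textbf{at most exponential}\\
arbitrary & \exptime-\textbf{c} & \textbf{coN2ExpTime-c} & \textbf{doubly exponential}\\
\bottomrule
\end{tabular}
\caption{Reasoning under path constraints, where `c' stands for completeness and bold entries are new. The upper bound for implication is due to \citet{ADR03}. The last column gives the worst-case length of the words in a non-recursive equivalent.}
\label{tab:results}
\end{table}

\section{Preliminaries}

Let $\Sigma$ be a finite alphabet of edge labels, given as part of the input. A \emph{graph} $G$ consists of a set of nodes, a distinguished node $o$ called the \emph{root}, and a set of edges $u\edge{a}v$ with $a\in\Sigma$. The \emph{label} of a path is the word formed by its edge labels. A \emph{loop} is a path from $o$ to $o$.

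A \emph{query} is a regular expression over $\Sigma$, built from letters and $\varepsilon$ using $+$, $\cdot$ and ${}^*$. We identify a query with its language, and also treat finite sets of words as queries. Our upper bounds hold equally for queries given by non-deterministic finite automata (NFAs). A \emph{path constraint} has the form $p_1\preceq p_2$ for queries $p_1,p_2$. It is \emph{$\varepsilon$-free} if neither language contains the empty word. Throughout, $\E$ is a finite set of path constraints.

\paragraph{Semantics.}
For a language $X$, let $X(G)$ be the set of nodes at which some path from $o$ with label in $X$ ends. We write $w(G)$ for $\{w\}(G)$ and say that the word $w$ \emph{reaches} these nodes. The graph $G$ satisfies $p_1\preceq p_2$ if $p_1(G)\subseteq p_2(G)$, and it is a \emph{model} of $\E$ if it satisfies all constraints in $\E$. We write $\E\models p_1\preceq p_2$ if every model of $\E$ satisfies $p_1\preceq p_2$, and $\E\models p_1\equiv p_2$ if this holds in both directions. Graphs may be infinite, but nothing changes if only finite graphs are admitted (Corollary~\ref{cor:finite}).

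\paragraph{Complexity.}
Besides \pspace{} and \exptime, we use the class \ntwoexp{} of problems solvable in non-deterministic doubly exponential time, and its complement \contwoexp. Hardness is with respect to polynomial-time reductions.

\section{Bounded Path Queries}
\label{sec:bounded}

\begin{definition}
A query $p$ is \emph{$k$-bounded} under $\E$ if $\E\models p\equiv F$ for some set $F$ of words of length at most $k$. It is \emph{bounded} under $\E$ if it is $k$-bounded for some $k$. The \emph{boundedness problem} is to decide this, given $\E$ and $p$.
\end{definition}

Labels that occur in neither $\E$ nor $p$ are of no help. Deleting all edges with such labels from a model yields a model with the same answers to $p$, so the words that use them can be dropped from $F$.

\begin{example}\label{ex:toc}
Consider a site whose pages form a chain, and whose home page has a table of contents. Let
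\[
p=\lt{first}\cdot\lt{next}^*,\qquad
\E_1=\{\lt{first}\preceq\lt{toc},\ \ \lt{toc}\cdot\lt{next}\preceq\lt{toc}\}.
\]
Then $\E_1\models p\preceq\lt{toc}$, but $p$ is not bounded. Indeed, take a path with label $\lt{first}\cdot\lt{next}^k$, and add $\lt{toc}$-edges from the root to all other nodes. The only words of length at most $k$ that reach the last node have the form $\lt{toc}\cdot\lt{next}^j$, and $\E_1$ does not force the nodes reached by such a word to be answers to $p$.

Under $\E_2=\E_1\cup\{\lt{toc}\preceq p\}$, the query $p$ is equivalent to $\lt{toc}$. The graphs above are also models of $\E_2$, so no finite subset of $p$ itself is equivalent to $p$.
\end{example}

Fix $\E$ and $p$. Call a word $w$ \emph{sound} if $\E\models w\preceq p$. Let $L$ be the set of sound words, and $L_{\le k}$ the set of those of length at most $k$. The set $L$ plays the role of the maximal rewriting in view-based query processing \citep{CDLV02}.

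\begin{lemma}\label{lem:sound}
The query $p$ is $k$-bounded under $\E$ iff $\E\models p\preceq L_{\le k}$.
\end{lemma}
\begin{proof}
If $\E\models p\equiv F$, then every word of $F$ is sound. For the converse, note that $\E\models L_{\le k}\preceq p$ always holds.
\end{proof}

For the upper bounds, we represent queries by automata. Take an NFA without $\varepsilon$-transitions for $p$ and for each side of each constraint, and form their disjoint union. Let $S$ be its set of states, $I$ the set of all initial states, and $F_e$ the set of final states of the NFA for the query $e$. For a word $w$, let $\delta_w\subseteq S\times S$ contain the pairs $(s,s')$ such that $w$ can lead from $s$ to $s'$. We write composition of relations, and the image of a set under a relation, by juxtaposition from left to right. The identity on $S$ is denoted by $\Id$.

The \emph{type} of a node $v$, written $\type_G(v)$, is the union of the sets $I\delta_w$ over all words $w$ that reach $v$. Thus $v\in e(G)$ iff $\type_G(v)$ meets $F_e$. A set of states is \emph{admissible} if, for each $p_1\preceq p_2$ in $\E$, it meets $F_{p_2}$ whenever it meets $F_{p_1}$. A graph is a model of $\E$ iff all of its nodes have admissible types.

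Types do not record how a path passes through the root. We therefore refine them, in the manner of the jump transitions of \citet{BCOS14}.

\begin{definition}
A path is \emph{direct} if it is non-empty, starts at $o$, and visits $o$ at no position other than the first and possibly the last. The \emph{jump relation} $\jump_G(v)$ of a node $v$ is the union of the relations $\delta_w$ over all labels $w$ of direct paths to $v$. Let $\out_G(o)=\Id$, and $\out_G(u)=\jump_G(u)$ for $u\ne o$. An edge $u\edge{a}v$ \emph{supplies} the pairs of states in $\out_G(u)\,\delta_a$.
\end{definition}

A direct path is either a single edge leaving $o$, or a direct path to a non-root node followed by an edge. Moreover, every path from $o$ splits into direct loops, followed by one more direct path if it does not end at $o$. This gives:

\begin{fact}\label{fact:jump}
In every graph $G$, the relation $\jump_G(v)$ consists of the pairs supplied by the edges that enter $v$. If $R=\jump_G(o)$, then $\type_G(o)=IR^*$, and $\type_G(v)=IR^*\jump_G(v)$ for $v\neq o$.
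\end{fact}

\section{Upper Bounds via Jump Relations}
\label{sec:upper}

By Lemma~\ref{lem:sound}, $p$ is unbounded iff for every $k$, some model has an answer to $p$ that no sound word of length at most $k$ reaches. We first show that $L$ is regular. We then show that a single finite certificate describes such models for all $k$.

\subsection{Canonical Models}

We use type elimination \citep{Pratt79}, with jump relations in place of types. Let $R\subseteq S\times S$. The graph $H_R$ has a root $o$, and one further node for each relation $X\subseteq S\times S$ such that $IR^*X$ is admissible. Its edges are
\[
\begin{array}{ll@{\qquad\quad}ll}
o\edge{a}X & \text{if }\delta_a\subseteq X, & X\edge{a}X' & \text{if }X\delta_a\subseteq X',\\[2pt]
o\edge{a}o & \text{if }\delta_a\subseteq R, & X\edge{a}o & \text{if }X\delta_a\subseteq R.
\end{array}
\]
In every induced subgraph that contains $o$, induction along direct paths gives $\jump(X)\subseteq X$ and $\jump(o)\subseteq R$. Jump relations can only grow when nodes are added. Hence there is a largest induced subgraph $G_R$ that contains $o$ and in which $\jump(X)=X$ for all non-root nodes $X$. It is computed in exponential time by repeatedly deleting nodes that violate this equation. We call $R$ \emph{realizable} if $IR^*$ is admissible and $\jump_{G_R}(o)=R$.

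\begin{lemma}\label{lem:canonical}
If $R$ is realizable, then $G_R$ is a model of $\E$. Conversely, let $G$ be a model of $\E$ and $R=\jump_G(o)$. Then $R$ is realizable, and the map $h$ with $h(o)=o$ and $h(v)=\jump_G(v)$ for $v\ne o$ is a homomorphism from $G$ to $G_R$ that preserves jump relations and types.
\end{lemma}
\begin{proof}
The first claim is immediate from Fact~\ref{fact:jump}. For the second, the same fact shows that $IR^*$ is admissible and that $h$ is a homomorphism into $H_R$. Only the root is mapped to the root, so $h$ maps direct paths to direct paths. In the subgraph of $H_R$ induced by the image of $h$, we thus have $\jump(h(v))\supseteq\jump_G(v)$ for every $v$, and hence equality. So this subgraph is contained in $G_R$, and $\jump_{G_R}(o)=R$. Types are preserved by Fact~\ref{fact:jump}.
\end{proof}

Adding NFAs for two further queries $p_1,p_2$ to the construction, we see that $\E\models p_1\preceq p_2$ iff this constraint holds in $G_R$ for all realizable $R$. This recovers two known results \citep{AV99,ADR03}.

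\begin{corollary}\label{cor:finite}
Implication over finite graphs coincides with implication over all graphs, and it is in \exptime.
\end{corollary}

The same models describe the sound words. Let $\mathcal B$ be the disjoint union of the graphs $G_R$ for realizable $R$. We view $\mathcal B$ as an NFA whose initial states are the roots, and whose final states are the nodes of each $G_R$ that lie outside $p(G_R)$. Let $\Mon$ be the monoid of all binary relations on the states of $\mathcal B$, with unit $1$, and let $\mu(w)\in\Mon$ be the transition relation of the word $w$. The NFA $\mathcal B$ has exponential size, so $|\Mon|$ is doubly exponential. Call $m\in\Mon$ \emph{sound} if it relates no initial state to a final state.

\begin{proposition}\label{prop:regular}
A word $w$ is sound iff $\mu(w)$ is sound.
\end{proposition}
\begin{proof}
If $\mathcal B$ accepts $w$, then some model $G_R$ violates $w\preceq p$. Conversely, suppose that $G$ is a model of $\E$ and $v\in w(G)\setminus p(G)$. For $R$ and $h$ as in Lemma~\ref{lem:canonical}, we have $h(v)\in w(G_R)\setminus p(G_R)$, so $\mathcal B$ accepts $w$.
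\end{proof}

\subsection{Postponing Paths}

To keep a node out of reach of short sound words, we build the paths to it backwards. Every pair in its jump relation must be supplied by some edge. If that edge leaves the root, a direct path is complete, and its label must be harmless. Otherwise we continue with the source of the edge. It does no harm if this process never ends, since after $k$ steps we may complete all paths in an arbitrary way.

Labels will be classified by a \emph{reader}, that is, a deterministic automaton that reads words from right to left. A reader has a finite set $Z$ of states, a start state $z_0$, and a successor $a\cdot z\in Z$ for all $a\in\Sigma$ and $z\in Z$. We set $\val(\varepsilon)=z_0$ and $\val(aw)=a\cdot\val(w)$.

\begin{definition}\label{def:safe}
Fix a reader, a realizable $R$, and a set $Y\subseteq Z$. The set $\Safe_0(Y)$ contains all pairs $(v,z)$ of a node $v$ of $G_R$ and a state $z\in Z$. Such a pair belongs to $\Safe_{j+1}(Y)$ if every element of $\jump_{G_R}(v)$ is supplied by some edge $u\edge{a}v$ of $G_R$ for which
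\begin{itemize}
\item $u=o$ and $a\cdot z\in Y$, or
\item $u\ne o$ and $(u,a\cdot z)\in\Safe_j(Y)$.
\end{itemize}
\end{definition}

These sets decrease as $j$ grows, and each one determines the next. They are therefore constant from
\[
K=(2^{|S|^2}+1)\cdot|Z|
\]
onwards. We write $\Safe(Y)$ for $\Safe_K(Y)$. Note that $K$ depends on neither $R$ nor $Y$. The next two lemmas show that control over the paths of length at most $K$ yields control over the paths of any given length.

\begin{lemma}\label{lem:extract}
Let $G$ be a model of $\E$, let $R$ and $h$ be as in Lemma~\ref{lem:canonical}, and let $x$ be a node of $G$. If $\val(w)\in Y$ for the label $w$ of every direct path to $x$ of length at most $K$, then $(h(x),z_0)\in\Safe(Y)$.
\end{lemma}
\begin{proof}
Call a path \emph{inner} if none of its nodes, except possibly the last, is the root. We prove by induction on $j\le K$ that if there is an inner path from $y$ to $x$ with label $w$, and $|w|\le K-j$, then $(h(y),\val(w))\in\Safe_j(Y)$. The lemma is the case of $j=K$ and the empty path at $x$.

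For $j=0$ there is nothing to show. Suppose that $|w|\le K-j-1$, and take a pair in $\jump_{G_R}(h(y))=\jump_G(y)$. It is supplied in $G$ by some edge $y'\edge{a}y$, and hence in $G_R$ by $h(y')\edge{a}h(y)$. If $y'=o$, then $aw$ labels a direct path to $x$ of length at most $K$, so $a\cdot\val(w)\in Y$. If $y'\neq o$, then $aw$ labels an inner path from $y'$ to $x$, and the induction hypothesis gives $(h(y'),a\cdot\val(w))\in\Safe_j(Y)$.
\end{proof}

Let $C_R$ be obtained from $G_R$ by deleting all edges that enter the root. This does not change the jump relation of any non-root node.

\begin{lemma}\label{lem:gadget}
Let $(v,z_0)\in\Safe(Y)$ and $k\ge1$. Then $C_R$ can be extended by finitely many new nodes, and by edges that end in new nodes, so that:
\begin{enumerate}
\item one new node $\hat v$ has no outgoing edges and has jump relation $\jump_{G_R}(v)$;
\item every other new node has the jump relation of some non-root node of $G_R$;
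\item $\val(w)\in Y$ for the label $w$ of every path from $o$ to $\hat v$ of length at most $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The new nodes are $\hat v=(v,z_0,0)$ and all triples $(u,z,j)$ with $u\ne o$, $(u,z)\in\Safe(Y)$ and $1\le j\le k$. We call $j$ the \emph{level}. For each new node $x=(u,z,j)$ and each edge $u'\edge{a}u$ of $G_R$, we add
\begin{itemize}
\item the edge $o\edge{a}x$, if $j<k$, $u'=o$ and $a\cdot z\in Y$;
\item the edge $(u',a\cdot z,j+1)\edge{a}x$, if $j<k$, $u'\ne o$ and $(u',a\cdot z)\in\Safe(Y)$;
\item the edge $u'\edge{a}x$ from the old node $u'$, if $j=k$.
\end{itemize}
The old nodes get no new incoming paths, so they keep their jump relations. We show by downward induction on the level that $(u,z,j)$ has jump relation $\jump_{G_R}(u)$, which gives (1) and (2). At level $k$, the node has the same incoming edges as $u$ has in $G_R$, so Fact~\ref{fact:jump} applies. At a level $j<k$, each incoming edge supplies, by the induction hypothesis, the same pairs as the edge of $G_R$ from which it was obtained. Since $(u,z)\in\Safe(Y)=\Safe_{K+1}(Y)$, these edges together supply all of $\jump_{G_R}(u)$.

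A path to $\hat v$ that uses an edge entering level $k$ has length at least $k+1$. So a path as in (3) consists of an edge $o\edge{a}(u,z,j)$ of the first kind, followed by edges of the second kind. If $w'$ is the label of the latter part, then $z=\val(w')$. Hence $\val(aw')=a\cdot z\in Y$.
\end{proof}

\subsection{Deciding Boundedness}

So far we have dealt only with direct paths. A general path may first run through any sequence of direct loops, and the same loops are available to all paths. We therefore guess their joint effect on $\mathcal B$ in advance.

We use the reader with $Z=\Mon$, $z_0=1$ and $a\cdot m=\mu(a)m$, for which $\val=\mu$. For a submonoid $M$ of $\Mon$, let
\[
M^\sharp=\{m'\in\Mon\mid mm'\text{ is not sound for any }m\in M\}.
\]

\begin{definition}
A \emph{certificate} consists of a realizable relation $R$, a submonoid $M$ of $\Mon$, and a node $v\in p(G_R)$, such that, with safety taken in $G_R$:
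\begin{itemize}
\item[(C1)] $(o,1)\in\Safe(M)$;
\item[(C2)] either $v=o$ and $1\in M^\sharp$, or $v\neq o$ and $(v,1)\in\Safe(M^\sharp)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:certificate}
Let $k_0=K\cdot|\Mon|$. The following are equivalent:
\begin{enumerate}
\item $p$ is not bounded under $\E$;
\item $p$ is not $k_0$-bounded under $\E$;
\item there is a certificate.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (1) implies (2).

Assume (2). By Lemma~\ref{lem:sound}, there are a model $G$ and a node $x\in p(G)$ that is reached by no sound word of length at most $k_0$. Take $R$ and $h$ as in Lemma~\ref{lem:canonical}, and put $v=h(x)$. Then $v\in p(G_R)$. Let $M$ be the submonoid generated by the elements $\mu(w)$, where $w$ labels a direct loop of $G$ of length at most $K$. Lemma~\ref{lem:extract}, applied to the root, gives (C1).

Every element of $M$ is a product of fewer than $|\Mon|$ generators. It is thus the image under $\mu$ of the label of a loop of length at most $k_0-K$. If $x=o$, these labels reach $x$ and are not sound, so $1\in M^\sharp$ by Proposition~\ref{prop:regular}. If $x\neq o$, let $w$ label a direct path to $x$ of length at most $K$. Every element of $M\mu(w)$ is the image of a word of length at most $k_0$ that reaches $x$. Hence $\mu(w)\in M^\sharp$, and Lemma~\ref{lem:extract} gives (C2). This proves (3).

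Now assume (3), and let $k\ge1$. Extend $C_R$ as in Lemma~\ref{lem:gadget} for the node $o$ and the set $M$, and call the distinguished new node $\hat o$. If $v\ne o$, add a second extension, with disjoint new nodes, for $v$ and $M^\sharp$. Let $G$ be the result of identifying $\hat o$ with $o$.

Before the identification, no edge enters $o$ and no edge leaves $\hat o$. So the direct paths of $G$ are exactly the non-empty paths that started at $o$ before the identification. It follows that $\jump_G(o)=R$, and that every other node has the jump relation of a non-root node of $G_R$. By Fact~\ref{fact:jump}, $G$ is a model of $\E$. Let $x=o$ if $v=o$, and $x=\hat v$ otherwise. Then $x$ has the same type as $v$, so $x\in p(G)$.

Consider a path from $o$ to $x$ with label $w$, where $|w|\le k$. It consists of direct loops, followed by a direct path to $\hat v$ if $v\neq o$. By Lemma~\ref{lem:gadget}, $\mu$ maps the labels of the loops into $M$, and the label of the last part into $M^\sharp$. If there is no last part, then $1\in M^\sharp$ by (C2). In both cases $\mu(w)\in MM^\sharp$, so $w$ is not sound. Thus $p$ is not $k$-bounded. As $k$ was arbitrary, (1) follows.
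\end{proof}

\begin{theorem}\label{thm:upper}
Boundedness under path constraints is decidable in \contwoexp. If $p$ is bounded under $\E$, then $\E\models p\equiv L_{\le k_0}$, where $k_0$ is doubly exponential in the size of $\E$ and $p$. An acyclic automaton for $L_{\le k_0}$ can be computed in doubly exponential time.
\end{theorem}
\begin{proof}
A certificate has doubly exponential size. The sets $M^\sharp$, $\Safe(M)$ and $\Safe(M^\sharp)$ can be computed in time polynomial in $K$ and the size of the input. So a certificate can be guessed and verified in doubly exponential time. The second claim follows from Proposition~\ref{prop:certificate} and Lemma~\ref{lem:sound}. The automaton keeps track of $\mu(w)$ and $|w|$ for the word $w$ read so far.
\end{proof}

The only property of $\E$ used in this section is that its models are the graphs in which all types are admissible. Theorem~\ref{thm:upper} therefore also holds if the two sides of a constraint may be Boolean combinations of the answer sets of queries.

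\section{Lower Bounds}
\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is optimal, both in complexity and in the length of words.

\begin{theorem}\label{thm:lower}
Boundedness under path constraints is \contwoexp-hard.
\end{theorem}

The proof follows the pattern of \citet{BCOS14}: the constraints generate many candidate words, and tests that each inspect one cell pick out the relevant ones. Their tests are launched together by a nested query, and there are polynomially many of them. We have no nesting, and we need exponentially many tests. We obtain them from the fact that a word is sound only if it leads to answers in \emph{all} models. Each model will run a single test, whose index is stored in the loops at its root.

\begin{definition}
A \emph{tester} works over an alphabet $\Delta=\Gamma\uplus D\uplus\{\#\}$ with $D\neq\emptyset$. It consists of a number $n$ in unary, a finite set $Q$ of states with an initial state $q_0$ and a set of accepting states, and functions
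\[
\bit:Q\to\{1,\dots,n\},\qquad \eta:Q\times\{0,1\}\times\Delta\to Q.
\]
For $i=i_1\cdots i_n\in\{0,1\}^n$, \emph{test $i$} is the deterministic automaton that moves from $q$ to $\eta(q,i_{\bit(q)},a)$ on reading $a$. A \emph{conflict} is a word accepted by all $2^n$ tests. We require that all conflicts belong to $D\Gamma^*\#D\Gamma^*\#$.

A \emph{colouring} is a map $\chi:\Gamma^*\to D$. It \emph{has} the conflict $\lambda$ if $\lambda=\chi(\alpha)\,\alpha\,\#\,\chi(\alpha')\,\alpha'\,\#$ for some $\alpha,\alpha'\in\Gamma^*$.
\end{definition}

\begin{proposition}\label{prop:tester}
Given a tester, one can compute $\E$ and $p$ in polynomial time such that, for every $k\ge1$, the query $p$ is $k$-bounded under $\E$ iff every colouring has a conflict of length less than $k$.
\end{proposition}
\begin{proof}
The edge labels are the letters of $\Delta$, the states in $Q$, and fresh letters $\lt t,\lt e,\lt c,\lt x,\lt y,\lt g,\lt h$ and $\lt b_{j,\beta}$ for $1\le j\le n$ and $\beta\in\{0,1\}$. The query is $p=\lt g\,\lt h^*\lt g$. The first constraint is
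\begin{equation}\label{eq:mode}
\lt t\preceq\varepsilon.
\end{equation}
It splits the models into two kinds. In a \emph{testing} model, $\lt t(G)=\{o\}$. In a \emph{generating} model, $\lt t(G)=\emptyset$.

\smallskip\noindent\emph{Generating the candidates.}
We include the following constraints, for all $\gamma\in\Gamma$:
\begin{gather}
\varepsilon\preceq\lt c\,\#+\lt t\,\lt e,\qquad
\lt c\preceq\lt c\,\gamma+\lt t\,\lt e,\qquad
\lt c\preceq D+\lt t\,\lt e,\label{eq:generate}\\
\Delta^*\lt x\preceq p+\lt t\,\lt e.\label{eq:all}
\end{gather}
The alternative $\lt t\,\lt e$ lets a testing model escape these constraints. It is not available in a generating model. There, \eqref{eq:generate} allows us to choose, by induction on $|\alpha|$, nodes $v_\alpha\in\lt c(G)$ and a colouring $\chi$ with edges
\begin{equation}\label{eq:edges}
v_\varepsilon\edge{\#}o,\qquad v_{\gamma\alpha}\edge{\gamma}v_\alpha,\qquad o\edge{\chi(\alpha)}v_\alpha
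\qquad(\alpha\in\Gamma^*,\ \gamma\in\Gamma).
\end{equation}
So a generating model has a loop with label $\chi(\alpha)\,\alpha\,\#$ for every $\alpha$.

\smallskip\noindent\emph{Running one test.}
The next constraints make a testing model choose an index and run the corresponding test along all paths from the root. An edge with label $q$ from the root marks the nodes at which the test is in state $q$.
\begin{align}
&\lt t\preceq q_0,\qquad \lt t\preceq\lt b_{j,0}+\lt b_{j,1} && (1\le j\le n),\label{eq:index}\\
&\lt b_{\bit(q),\beta}\;q\;a\preceq\eta(q,\beta,a) && (q\in Q,\ \beta\in\{0,1\},\ a\in\Delta),\label{eq:step}\\
&q\,\lt x\preceq p && (q\text{ accepting}).\label{eq:accept}
\end{align}

\smallskip\noindent\emph{Reaching the answers.}
The last constraints provide short paths to the answers to $p$:
\begin{equation}\label{eq:short}
p\preceq\lt x,\qquad \lt t\,p\preceq\lt y,\qquad \lt y\preceq p.
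\end{equation}
This completes the definition of $\E$.

\smallskip\noindent\textbf{Claim.} \emph{For $\lambda\in(\Delta\cup\{\lt c\})^*$, the word $\lambda\,\lt x$ is sound iff $\lambda$ is a conflict.}

\smallskip
Let $\lambda$ be a conflict, let $G$ be a model, and let $v\in(\lambda\,\lt x)(G)$. If $G$ is generating, then $v\in p(G)$ by \eqref{eq:all}. If $G$ is testing, then \eqref{eq:index} gives $o\in q_0(G)$ and an index $i$ with $o\in\lt b_{j,i_j}(G)$ for all $j$. Follow a path with label $\lambda\,\lt x$ from $o$ to $v$. By \eqref{eq:step} and induction, the node reached after a prefix of $\lambda$ is in $q(G)$, where $q$ is the state of test $i$ after that prefix. As test $i$ accepts $\lambda$, \eqref{eq:accept} gives $v\in p(G)$.

Conversely, suppose that $\lambda$ is not a conflict, and choose a test $i$ that does not accept it. (If $\lambda$ contains $\lt c$, any test will do.) Let $H$ consist of a path with label $\lambda\,\lt x$ through distinct nodes $o=x_0,x_1,\dots,x_{|\lambda|+1}$, together with:
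\begin{itemize}
\item edges from $o$ to itself with labels $\lt t$ and $\lt b_{1,i_1},\dots,\lt b_{n,i_n}$;
\item an $\lt e$-edge from $o$ to every node;
\item an edge $o\edge{q}x_m$ whenever $m\le|\lambda|$, the first $m$ letters of $\lambda$ lie in $\Delta$, and they lead test $i$ to $q$.
\end{itemize}
Constraints \eqref{eq:mode} and \eqref{eq:index} hold by construction. Constraints \eqref{eq:generate} and \eqref{eq:all} hold because $\lt t\,\lt e$ reaches every node. Constraint \eqref{eq:step} holds because the only $\lt b$-edges are those for $i$, and the only $\Delta$-edges are on the path. The left-hand sides of \eqref{eq:accept} reach no node, since the only $\lt x$-edge leaves $x_{|\lambda|}$, which is not marked with an accepting state. Finally, \eqref{eq:short} holds because $p(H)=\lt y(H)=\emptyset$. So $H$ is a model that violates $\lambda\,\lt x\preceq p$. This proves the claim.

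\smallskip\noindent\emph{Correctness.}
Suppose that every colouring has a conflict of length less than $k$. Let $G$ be a model and $v\in p(G)$. If $G$ is testing, then by \eqref{eq:short}, $v$ is reached by the sound word $\lt y$. If $G$ is generating, take $\chi$ as in \eqref{eq:edges}, and a conflict $\lambda$ of $\chi$ with $|\lambda|<k$. Then $\lambda$ labels a loop of $G$. Since $p\preceq\lt x$, the word $\lambda\,\lt x$ reaches $v$, and it is sound by the claim. By Lemma~\ref{lem:sound}, $p$ is $k$-bounded.

Now suppose that some colouring $\chi$ has no conflict of length less than $k$. Let $G$ have a root $o$, distinct non-root nodes $v_\alpha$ for all $\alpha\in\Gamma^*$, the edges \eqref{eq:edges}, and all edges $o\edge{\lt c}v_\alpha$. Add a path of fresh nodes with label $\lt g\,\lt h^k\lt g$ from $o$ to a node $v$, and add the edge $o\edge{\lt x}v$. Then \eqref{eq:generate} holds by construction. Constraint \eqref{eq:all} and the constraint $p\preceq\lt x$ hold because $p(G)=\lt x(G)=(\Delta^*\lt x)(G)=\{v\}$. The left-hand sides of all other constraints reach no node. So $G$ is a model of $\E$.

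A word of length at most $k$ that reaches $v$ has the form $\lambda\,\lt x$, where $|\lambda|<k$ and $\lambda$ is a concatenation of words $\lt c\,\alpha\,\#$ and $\chi(\alpha)\,\alpha\,\#$. If $\lambda$ were a conflict, it would consist of exactly two words of the second form, and would be a conflict of $\chi$. Hence, by the claim, $\lambda\,\lt x$ is not sound. By Lemma~\ref{lem:sound}, $p$ is not $k$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the following tiling problem. The input is a finite set $D$ of tiles, a tile $d_0\in D$, relations $H_1,H_2\subseteq D\times D$, and a number $n\geq1$ in unary. Let $\ell=2^{2^n}$, $\vec e_1=(1,0)$ and $\vec e_2=(0,1)$. A \emph{solution} is a map $\theta:\mathbb Z_\ell^2\to D$ such that $\theta(0,0)=d_0$ and $(\theta(\vec x),\theta(\vec x+\vec e_r))\in H_r$ for all $\vec x$ and $r\in\{1,2\}$. Deciding whether there is a solution is \ntwoexp-hard \citep[Section~6.1]{BGG97}.\footnote{The formulation given there prescribes an initial row of tiles. Such a row can be enforced from $d_0$ by adding a marked copy of each of its tiles, whose right neighbour must be the next marked copy.}

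\smallskip\noindent\emph{Encoding positions.}
Let $\Gamma$ consist of $0$, $1$, and the four pairs of bits. A \emph{cell} is a word of $n$ bits followed by a pair. The bits are its \emph{index}, read as a number with the least significant bit first, and the pair is its \emph{value}. An \emph{address} is a sequence of $2^n$ cells with indices $0,1,\dots,2^n-1$, in this order. It denotes the position $(x_1,x_2)\in\mathbb Z_\ell^2$ for which the value of cell $j$ consists of the $j$th bits of $x_1$ and $x_2$.

We construct a tester whose conflicts are the words $d\,\alpha\,\#\,d'\alpha'\#$ in which $\alpha$ and $\alpha'$ are addresses, of positions $\vec x$ and $\vec x'$, such that
\begin{itemize}
\item[(a)] $\vec x=\vec x'=(0,0)$ and $d\ne d_0$, or
\item[(b)] $\vec x'=\vec x+\vec e_r$ and $(d,d')\notin H_r$, for some $r\in\{1,2\}$.
\end{itemize}

\smallskip\noindent\emph{Testing one cell.}
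We identify $i\in\{0,1\}^n$ with a number less than $2^n$. Test $i$ checks that its input has the form $d\,\alpha\,\#\,d'\alpha'\#$, where $\alpha$ and $\alpha'$ are sequences of cells that start with index $0$. It also checks that every cell with index $i$ is followed by a cell with index $i+1$ if $i<2^n-1$, and by $\#$ otherwise. A word passes these checks for all $i$ iff $\alpha$ and $\alpha'$ are addresses.

Write $\xi_j$ and $\xi'_j$ for the values of cell $j$ in $\alpha$ and $\alpha'$. Test $i$ stores $d$, $d'$, and these values for $j\in\{0,i,i+1\}$. It accepts if the checks above succeed and one of the following holds:
\begin{itemize}
\item[(a$_i$)] $\xi_0=\xi'_0$, $d\neq d_0$, and $\xi_i=\xi'_i=(0,0)$;
\item[(b$_i$)] for some $r\in\{1,2\}$:
\begin{itemize}
\item $\xi_0$ and $\xi'_0$ differ exactly in component $r$, and $(d,d')\notin H_r$;
\item $\xi_i$ and $\xi'_i$ agree in the other component;
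\item if $i<2^n-1$, then $\xi_{i+1}$ and $\xi'_{i+1}$ differ in component $r$ iff that component is $1$ in $\xi_i$ and $0$ in $\xi'_i$.
\end{itemize}
\end{itemize}
(If a cell is missing or repeated, then some test rejects anyway, and it does not matter which values are stored.) The pair $(\xi_0,\xi_0')$ determines which case and which $r$ can apply, so this choice is the same for all $i$. When a binary number is incremented modulo $\ell$, bit $0$ changes, and bit $j+1$ changes iff bit $j$ goes from $1$ to $0$. Hence the conflicts are as required.

The index of a cell can be compared with $i$ and with $i+1$ while it is being read. At its $j$th letter, this requires only the bit $i_j$ and a carry. So a state needs to hold only a position within a cell, two tiles, and constantly many further bits, and the tester can be built in polynomial time.

\smallskip\noindent\emph{Correctness.}
A colouring has no conflict iff its restriction to the addresses defines a solution. All conflicts have the same length. By Proposition~\ref{prop:tester}, $p$ is therefore bounded under $\E$ iff there is no solution.
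\end{proof}

\begin{corollary}
For every $n\geq1$, there are $\E$ and $p$ of size polynomial in $n$ such that $p$ is bounded under $\E$, but not $2^{2^n}$-bounded.
\end{corollary}
\begin{proof}
Let $D=\{d\}$, so that there is only one colouring. We modify the tester above so that its conflicts are the words $d\,\alpha_1\cdots\alpha_m\,\#\,d\,\#$ in which the $\alpha_j$ are addresses, $\alpha_1$ denotes $(0,0)$, $\alpha_m$ denotes $(\ell-1,0)$, and each further position arises from the preceding one by adding $\vec e_1$. Test $i$ checks the order of cells as before, except that a cell with index $2^n-1$ may also be followed by one with index $0$. It checks that cell $i$ has value $(0,0)$ in $\alpha_1$ and $(1,0)$ in $\alpha_m$. It also checks (b$_i$), for $r=1$ and without the condition on tiles, for every two consecutive addresses. For this, it only needs to remember three values from each of the last two addresses. There is a conflict, and every conflict has length at least $\ell$. Now apply Proposition~\ref{prop:tester}.
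\end{proof}

We turn to implication. Its hardness follows directly from a known result about DLs, although we have not seen the connection recorded. In the DL $\mathcal{FL}_0$, concepts are built from $\top$ and concept names using $C\sqcap D$ and $\forall r.C$. A TBox $\mathcal T$ is a finite set of inclusions $C\sqsubseteq D$. Deciding whether $\mathcal T\models A\sqsubseteq B$, for concept names $A$ and $B$, is \exptime-complete \citep{BBL05,Hof05}.

\begin{theorem}\label{thm:implication}
Implication of path constraints is \exptime-complete. It is \exptime-hard already for $\varepsilon$-free constraints without Kleene star. Boundedness under such constraints is also \exptime-hard.
\end{theorem}
\begin{proof}
The upper bound is Corollary~\ref{cor:finite}. For the lower bound, take $\mathcal T$, $A$ and $B$. We may assume that $\top$ does not occur in $\mathcal T$. Otherwise, replace it by a fresh name $N$, and add $A\sqsubseteq N$ and $N\sqsubseteq\forall r.N$ for all role names $r$ in $\mathcal T$. This preserves the answer, as one sees by restricting a model to the extension of $N$.

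Use the concept and role names as edge labels, and translate concepts into queries by
\[
e(A')=A'\ \text{ for concept names }A',\qquad e(C\sqcap D)=e(C)+e(D),\qquad e(\forall r.C)=e(C)\cdot r.
\]
Let $\E$ contain $e(D)\preceq e(C)$ for each $C\sqsubseteq D$ in $\mathcal T$. A graph $G$ defines an interpretation $\mathcal I_G$ on its nodes: a concept name $A'$ denotes the complement of $A'(G)$, and a role name $r$ denotes the converse of the $r$-edge relation. By induction, every concept $C$ denotes the complement of $e(C)(G)$. So $G$ is a model of $\E$ iff $\mathcal I_G$ is a model of $\mathcal T$.

Conversely, an interpretation $\mathcal I$ defines a graph $G$: reverse the role edges, and add a fresh root with an $A'$-edge to each element outside $A'^{\mathcal I}$, for each concept name $A'$. Then $\mathcal I_G$ is $\mathcal I$ extended by one isolated element that belongs to all concepts. It follows that $\mathcal T\models A\sqsubseteq B$ iff $\E\models B\preceq A$.

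For boundedness, take a fresh letter $\lt h$, and let $\E'=\E\cup\{A\,\lt h\preceq A\}$ and $p=A+B\,\lt h^*$. If $\E\models B\preceq A$, then $\E'\models p\equiv A$. Otherwise, take a model $G$ of $\E$ without $\lt h$-edges and a node $x\in B(G)\setminus A(G)$. Attaching a path of fresh nodes with label $\lt h^{k+1}$ to $x$ gives a model of $\E'$. The end of this path is an answer to $p$ that is reached by no word of length at most $k$. So $p$ is not bounded under $\E'$.
\end{proof}

\section{Constraints without the Empty Word}
\label{sec:epsfree}

The proof of Theorem~\ref{thm:lower} uses the empty word to force loops at the root. We show that this is the source of the high complexity. Without the empty word, loops can be removed, and the monoid $\Mon$ can be replaced by a reader of singly exponential size.

\begin{theorem}\label{thm:epsfree}
Boundedness under $\varepsilon$-free path constraints is \exptime-complete. Under such constraints, every bounded query is $k$-bounded for some $k$ that is singly exponential in the size of the input.
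\end{theorem}
\begin{proof}
Hardness was shown in Theorem~\ref{thm:implication}. For the upper bound, let $\E$ be $\varepsilon$-free.

\smallskip\noindent\emph{Removing loops.}
For a graph $G$, let $G'$ be obtained by adding a fresh root with the same outgoing edges as the old one. No edge enters the new root, and $w(G')=w(G)$ for every non-empty word $w$. So if $G$ is a model of $\E$, then so is $G'$.

We may assume that $\varepsilon\notin p$. Indeed, if $\E\models p\equiv F$, then evaluating both queries in the graphs $G'$ gives $\E\models p\setminus\{\varepsilon\}\equiv F\setminus\{\varepsilon\}$. Conversely, if $p\setminus\{\varepsilon\}$ is $k$-bounded, then so is $p$.

The set $I$ is admissible, so $R=\emptyset$ is realizable. The graph $C=C_\emptyset$ has the same jump relations as $G_\emptyset$, and is therefore a model of $\E$. By Lemma~\ref{lem:canonical}, for every model $G$ there is a type-preserving homomorphism from $G'$ to $C$. Hence a non-empty word $w$ is sound iff $w(C)\subseteq p(C)$. The same holds for the empty word, since $o\notin p(C)$.

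\smallskip\noindent\emph{A small reader.}
The empty relation is a node of $C$, and the non-root nodes of $C$ are closed under union. To see the latter, let $X_1$ and $X_2$ be such nodes. A union of admissible sets is admissible, so $X_1\cup X_2$ is a node of $H_\emptyset$. It has all incoming edges of $X_1$ and of $X_2$, so by maximality it belongs to $G_\emptyset$. Thus every relation $z\subseteq S\times S$ contains a largest non-root node $z^\circ$ of $C$.

Define a reader whose states are all relations on $S$, with
\[
z_0=(S\times S)\setminus(I\times F_p),\qquad
a\cdot z=\{\pi\in S\times S\mid\{\pi\}\delta_a\subseteq z^\circ\}.
\]
We claim that $C$ has a path with label $w$ from a node $u$ to a node outside $p(C)$ iff $\out_C(u)\subseteq\val(w)$. For $w=\varepsilon$, this follows from Fact~\ref{fact:jump} and $I\cap F_p=\emptyset$. For a word $aw$, the induction hypothesis says that the required path exists iff $u$ has an $a$-edge to a non-root node $X\subseteq\val(w)$. This is equivalent to $\out_C(u)\,\delta_a\subseteq\val(w)^\circ$, and hence to $\out_C(u)\subseteq a\cdot\val(w)$. Taking $u=o$, we conclude that $w$ is not sound iff $\val(w)$ belongs to $Y=\{z\mid\Id\subseteq z\}$.

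\smallskip\noindent\emph{The decision procedure.}
For this reader, $K$ is singly exponential, and $\Safe(Y)$ can be computed for $R=\emptyset$ in exponential time. We check whether $(v,z_0)\in\Safe(Y)$ for some $v\in p(C)$. Note that such a node $v$ is not the root.

If there is such a node, then for every $k\geq 1$, Lemma~\ref{lem:gadget} yields a graph without edges into the root. It is a model of $\E$ by Fact~\ref{fact:jump}, and $\hat v$ is an answer to $p$ that no sound word of length at most $k$ reaches. So $p$ is not bounded.

If there is no such node, then $p$ is $K$-bounded. Otherwise, some model $G$ would have a node $x\in p(G)$ that no sound word of length at most $K$ reaches. The same would hold in $G'$, and Lemma~\ref{lem:extract} would give $(h(x),z_0)\in\Safe(Y)$ with $h(x)\in p(C)$.
\end{proof}

\section{Conclusions and Future Work}

We have shown that one can decide whether path constraints make the recursion in an RPQ unnecessary, and that a non-recursive equivalent can be computed when it exists. The problem is \contwoexp-complete in general. For $\varepsilon$-free constraints it is \exptime-complete, which is also the complexity of implication.

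Our main lower bound uses the Kleene star on right-hand sides, and we do not know the exact complexity for constraints that may contain the empty word but have finite right-hand sides. Another natural question is whether boundedness remains decidable for two-way and nested RPQs. The construction in Lemma~\ref{lem:gadget} relies on the fact that adding outgoing edges to a node does not change its type, and this fails for both extensions. The same obstacle arises if path constraints are combined with a DL ontology.

\begin{thebibliography}{99}\small

\bibitem[Abiteboul and Vianu(1999)]{AV99}
S.~Abiteboul and V.~Vianu. Regular path queries with constraints. \emph{J. Comput. Syst. Sci.} 58(3):428--452, 1999. Preliminary version in \emph{Proc. PODS}, 1997.

\bibitem[Alechina et~al.(2003)]{ADR03}
N.~Alechina, S.~Demri, and M.~de~Rijke. A modal perspective on path constraints. \emph{J. Log. Comput.} 13(6):939--956, 2003.

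\bibitem[Andr\'e et~al.(2007)]{ACDRT07}
Y.~Andr\'e, A.-C.~Caron, D.~Debarbieux, Y.~Roos, and S.~Tison. Path constraints in semistructured data. \emph{Theor. Comput. Sci.} 385:11--33, 2007.

\bibitem[Baader et~al.(2005)]{BBL05}
F.~Baader, S.~Brandt, and C.~Lutz. Pushing the $\mathcal{EL}$ envelope. In \emph{Proc. IJCAI}, 2005.

\bibitem[Barcel\'o et~al.(2019)]{BFR19}
P.~Barcel\'o, D.~Figueira, and M.~Romero. Boundedness of conjunctive regular path queries. In \emph{Proc. ICALP}, 2019.

\bibitem[Benedikt et~al.(2015)]{BCCV15}
M.~Benedikt, B.~ten Cate, T.~Colcombet, and M.~Vanden Boom. The complexity of boundedness for guarded logics. In \emph{Proc. LICS}, 2015.

\bibitem[Bienvenu et~al.(2013)]{BOS13}
M.~Bienvenu, M.~Ortiz, and M.~\v{S}imkus. Conjunctive regular path queries in lightweight description logics. In \emph{Proc. IJCAI}, 2013.

\bibitem[Bienvenu et~al.(2014)]{BCOS14}
M.~Bienvenu, D.~Calvanese, M.~Ortiz, and M.~\v{S}imkus. Nested regular path queries in description logics. In \emph{Proc. KR}, 2014. arXiv:1402.7122.

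\bibitem[Blumensath et~al.(2014)]{BOW14}
A.~Blumensath, M.~Otto, and M.~Weyer. Decidability results for the boundedness problem. \emph{Log. Methods Comput. Sci.} 10(3), 2014.

\bibitem[B\"orger et~al.(1997)]{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem[Buneman et~al.(2000)]{BFW00}
P.~Buneman, W.~Fan, and S.~Weinstein. Path constraints in semistructured databases. \emph{J. Comput. Syst. Sci.} 61(2):146--193, 2000.

\bibitem[Calvanese et~al.(2002)]{CDLV02}
D.~Calvanese, G.~De~Giacomo, M.~Lenzerini, and M.~Y.~Vardi. Rewriting of regular expressions and regular path queries. \emph{J. Comput. Syst. Sci.} 64(3):443--465, 2002.

\bibitem[Calvanese et~al.(2016)]{COS16}
D.~Calvanese, M.~Ortiz, and M.~\v{S}imkus. Verification of evolving graph-structured data under expressive path constraints. In \emph{Proc. ICDT}, 2016.

\bibitem[Debarbieux et~al.(2003)]{DRTAC03}
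D.~Debarbieux, Y.~Roos, S.~Tison, Y.~Andr\'e, and A.-C.~Caron. Path rewriting in semistructured data. In \emph{Proc. WORDS}, 2003.

\bibitem[Grahne and Thomo(2003)]{GT03}
G.~Grahne and A.~Thomo. Query containment and rewriting using views for regular path queries under constraints. In \emph{Proc. PODS}, 2003.

\bibitem[Hofmann(2005)]{Hof05}
M.~Hofmann. Proof-theoretic approach to description-logic. In \emph{Proc. LICS}, 2005.

\bibitem[Pratt(1979)]{Pratt79}
V.~R.~Pratt. Models of program logics. In \emph{Proc. FOCS}, 1979.

\end{thebibliography}

\end{document}
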